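\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Mcg{\mathcal{M}}
\def\Pt{\mathfrak{Pt}}
\def\vol{\operatorname{vol}}
\def\Ker{\operatorname{Ker}}
\def\Img{\operatorname{Im}}
\def\Aut{\operatorname{Aut}}
\def\SW{\operatorname{SW}}

\begin{document}

\title[Volume extensions of Morita homomorphisms]{Volume extensions of Morita homomorphisms\\ to the Ptolemy groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Massuyeau proved that the Johnson and Morita homomorphisms of a once-bordered surface extend canonically to the Ptolemy groupoid, with finitely generated free abelian targets. We give a short proof that uses no Lie algebras. Our extension has a closed formula: it sends a flip to the volume of a tetrahedron in a truncated group ring.
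\end{abstract}

\maketitle

\begin{center}
\textsc{Introduction}
\end{center}
\vspace{0.2cm}

Throughout, $\Sigma$ is a compact connected oriented surface of positive genus whose boundary is a single circle, and $\star$ is a point of that circle. The mapping class group $\Mcg$ of $\Sigma$ relative to its boundary acts on the free group $\pi:=\pi_1(\Sigma,\star)$ and fixes the boundary loop $\zeta$. We write $\pi=\Gamma_1\supset\Gamma_2\supset\cdots$ for the lower central series, and put
$$
N_k:=\pi/\Gamma_{k+1},\qquad L_k:=\Gamma_k/\Gamma_{k+1},\qquad H:=L_1 .
$$
The kernels $\Mcg[k]$ of the actions on the groups $N_k$ form the \emph{Johnson filtration}. For $k\geq1$, the group $\Mcg[k]$ carries the \emph{Johnson homomorphism} \cite{Johnson} and its refinement, the \emph{Morita homomorphism} \cite{Morita}:
$$
\tau_k:\Mcg[k]\longrightarrow H\otimes L_{k+1},\qquad
M_k:\Mcg[k]\longrightarrow H_3(N_k;\Z).
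$$

In the \emph{Ptolemy groupoid} $\Pt$, a mapping class $f$ becomes a sequence of flips leading from a triangulation $G$ to $f(G)$. One would like to compute $\tau_k(f)$ and $M_k(f)$ by adding one contribution for each flip. Morita and Penner \cite{MP} did so for $k=1$, and their formula was carried over to arbitrary abelian markings in \cite{KPT}. Bene, Kawazumi and Penner \cite{BKP} treated the higher Johnson homomorphisms by means of Magnus expansions.

Here is the precise problem. Let $\varphi:\Mcg[k]\to A$ be a homomorphism to an $\Mcg$-module. A \emph{groupoid extension} of $\varphi$ consists of an $\Mcg$-module $\widehat A$ on which $\Mcg[k]$ acts trivially, an equivariant injection $\iota:A\to\widehat A$, and an equivariant homomorphism $\widehat\varphi:\Pt\to\widehat A$ such that
$$
\widehat\varphi\big(G\to f(G)\big)=\iota\,\varphi(f)
\qquad\text{for all $G$ and all } f\in\Mcg[k].
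$$
Such a $\widehat\varphi$ descends to the quotient groupoid $\Pt/\Mcg[k]$. Massuyeau \cite[Theorems 3.1 and 4.1]{Massuyeau} proved that every $M_k$ and every $\tau_k$ has a canonical groupoid extension for which $\widehat A$ is free abelian of finite rank. He attaches a bar $3$-chain to each of twelve types of flips, and sends it to the Koszul complex of the Malcev Lie algebra of $N_k$ by a chain map of Suslin and Wodzicki \cite{SW}. Injectivity of $\iota$ then rests on Pickel's isomorphism \cite{Pickel}, and finite generation on an estimate of the denominators in Dynkin's formula. Day \cite{Day} had obtained related extensions to the group $\Mcg$ by integrating over polynomial simplices in nilmanifolds and using Nomizu's theorem.

We prove Massuyeau's theorem with a different cocycle and a different target. Let $I$ be the augmentation ideal of $\Q N_k$. A flip takes place in a quadrilateral, and we denote three consecutive sides by $a,b,c\in N_k$. We send the flip to
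$$
\tfrac16\,(a-1)\wedge(ab-1)\wedge(abc-1)\ \in\ \Big(\Lambda^3\big(I/I^{3k-1}\big)\Big)_{N_k},
$$
which is the volume of the tetrahedron with vertices $1,a,ab,abc$. Finite generation is visible on this formula, and there are no cases to distinguish because volume is alternating. What remains is to show that volume detects $H_3(N_k;\Q)$. This follows from three connecting homomorphisms and the Artin--Rees property, of which the Appendix gives a short proof. The extension of $\tau_k$ is a quotient of that of $M_k$, and both give crossed homomorphisms on $\Mcg$. Remark \ref{rem:SW} explains how the argument also applies to Massuyeau's own cocycle.

Besides the definition of $\Pt$ and textbook group homology \cite{Brown}, the proof for $M_k$ uses two published results:
\begin{itemize}
\item[(H)] The rational group ring of a finitely generated nilpotent group is noetherian (Hall \cite{Hall}).
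\item[(IO)] The group $H_3(N_k;\Z)$ is torsion-free (Igusa and Orr \cite{IO}).
\end{itemize}
The second serves only to pass from rational to integral homology, as it does in \cite{Massuyeau}.

Several ideas are borrowed. From \cite{Massuyeau} we take the view of a flip as a tetrahedron, attributed there to Penner, and the use of $H_3(\pi)=0$ to avoid checking relations. The class $\theta$ of \S\ref{subsec:injectivity} is a truncation of the Berstein--Schwarz class, whose powers are known to be universal \cite{DR}. The Artin--Rees property goes back to Nouaz\'e and Gabriel \cite{NG}, and its application to the homology of nilpotent groups is due to Brown and Dror \cite{BD}. Bounding degrees in the homology of $N_k$ is also a standard device; compare \cite[Proposition 4.1]{Szymik}. Other descriptions of $3$-cocycles of $N_k$, by Massey products, are given in \cite{Nosaka}.

\tableofcontents

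\section{The Ptolemy groupoid and oriented chains}

We first recall the Ptolemy groupoid in the language of triangulations, and then attach chains to its objects and generators.

\subsection{Triangulations and flips}

A \emph{triangulation} of $\Sigma$ is an isotopy class of systems of arcs, with all ends at $\star$, that cut $\Sigma$ into triangles. Each arc lies between two distinct triangles, and the \emph{flip} replaces it by the other diagonal of the quadrilateral that they form. Triangulations and flips are dual to the $\pi$-marked trivalent bordered fatgraphs and the Whitehead moves of \cite{BKP,Massuyeau}.

They are the vertices and the oriented edges of a contractible CW-complex on which $\Mcg$ acts freely \cite{Penner,Godin}, and $\Pt$ is the edge-path groupoid of this complex. So there is exactly one morphism $G\to G'$ between any two triangulations, and it is a composite of flips. For each $G$, the map $f\mapsto(G\to f(G))$ identifies $\Mcg[k]$ with the group of loops at $G$ in $\Pt/\Mcg[k]$.

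\subsection{Oriented chains}

For a group $\Pi$, let $B_n(\Pi)$ be the free abelian group on the tuples $(x_0,\dots,x_n)\in\Pi^{n+1}$ modulo left translation, with boundary $\sum_i(-1)^i(\dots,\widehat{x_i},\dots)$. This is the bar complex in homogeneous notation. Let $C_n(\Pi)$ be the quotient of $B_n(\Pi)\otimes\Q$ in which permuting the entries multiplies a tuple by the sign of the permutation. We denote the class of a tuple by $[x_0,\dots,x_n]$.

The complex $C_*(\Pi)$ consists of the coinvariants of $\Lambda^{*+1}\Q\Pi$. This is a projective resolution of $\Q$: its terms are direct summands of tensor powers of $\Q\Pi$, and $1\wedge(-)$ is a contraction. Hence $C_*(\Pi)$ computes $H_*(\Pi;\Q)$. In particular, \emph{$C_*(\pi)$ is exact in degrees $2$ and $3$}.

Label the lifts of $\star$ in the universal cover of $\Sigma$ by the elements of $\pi$, so that the lift of a loop $a$ starting at $x$ ends at $xa$. For a triangulation $G$, lift each triangle, list its vertices $x_0,x_1,x_2$ counterclockwise, and set
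$$
S_G:=\sum_{\text{triangles}}[x_0,x_1,x_2]\ \in C_2(\pi).
$$
For a flip $W:G\to G'$, lift its quadrilateral and list the vertices counterclockwise, so that the diagonal $x_0x_2$ is replaced by $x_1x_3$. Set
$$
\Delta_W:=[x_0,x_1,x_2,x_3]\ \in C_3(\pi).
$$
These lists are unique up to translation and even permutations, so both chains are well defined. They are $\Mcg$-equivariant, and
\begin{equation}\label{eq:boundaries}
\partial S_G=[1,\zeta],\qquad \partial\Delta_W=S_{G'}-S_G .
\end{equation}
Indeed, interior arcs cancel in the first formula. In the second, the positive faces $[x_1,x_2,x_3]$ and $[x_0,x_1,x_3]$ are the two new triangles, and the negative faces $[x_0,x_2,x_3]$ and $[x_0,x_1,x_2]$ are the two old ones.

\section{Volume extensions of Morita homomorphisms}

In this section $k\geq1$ is fixed and $N:=N_k$. We construct the extension of $M_k$, postponing one lemma to \S\ref{subsec:injectivity}.

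\subsection{Construction}

Morita's definition \cite{Morita} runs as follows. Choose $Z\in B_2(\pi)$ with $\partial Z=-(1,\zeta)$. Given $f\in\Mcg[k]$, choose $T_f\in B_3(\pi)$ with $\partial T_f=Z-fZ$. The image of $T_f$ in $B_3(N)$ is a cycle, and $M_k(f)$ is its homology class.

Let $I\subset\Q N$ be the augmentation ideal. For $m\geq2$, put
$$
P_m:=\Q N/I^m,\qquad V_m:=I/I^m,\qquad A_m:=\big(\Lambda^3V_m\big)_N .
$$
Here $N$ acts on $P_m$ and $V_m$ by left multiplication, it acts diagonally on tensor products, and the subscript $N$ denotes coinvariants. Define
$$
\vol_m(x_0,x_1,x_2,x_3):=\tfrac16\,(x_1-x_0)\wedge(x_2-x_0)\wedge(x_3-x_0)\ \in A_m .
$$
In $\Lambda^3P_m\supset\Lambda^3V_m$, this wedge product expands to $\partial(x_0\wedge x_1\wedge x_2\wedge x_3)$. So $\vol_m$ is alternating and vanishes on boundaries. It is invariant under translation because we have taken coinvariants. We thus obtain linear maps from $C_3(N)$ and from $H_3(N;\Q)$ to $A_m$. They are still denoted by $\vol_m$, and they commute with all endomorphisms of $N$.

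We write $\vol:=\vol_{3k-1}$, and we let $E_k\subset A_{3k-1}$ be the subgroup generated by the volumes of all quadruples of elements of $N$. The group $\Mcg$ acts on $E_k$ through $\Aut(N)$. The volume of a chain of $\pi$ means the volume of its image in $C_3(N)$.

\begin{theorem}\label{th:Morita}
The abelian group $E_k$ is free of finite rank, the map $\vol:H_3(N;\Z)\to E_k$ is injective, and the rule $W\mapsto\vol(\Delta_W)$ defines a groupoid extension
$$
\widehat M_k:\Pt/\Mcg[k]\longrightarrow E_k
$$
of $M_k$. If $a,b,c\in N$ are three consecutive sides of the quadrilateral of $W$, read counterclockwise from an end of the old diagonal, then
\begin{equation}\label{eq:formula}
\widehat M_k(W)=\tfrac16\,(a-1)\wedge(ab-1)\wedge(abc-1).
\end{equation}
\end{theorem}

\begin{proof}
Let $J$ be the augmentation ideal of $\Z N$. The map $a_1\otimes\dots\otimes a_j\mapsto(a_1-1)\cdots(a_j-1)$ sends $H^{\otimes j}$ onto $J^j/J^{j+1}$, so $J/J^{3k-1}$ is a finitely generated abelian group. Since $6E_k$ lies in the image of $\Lambda^3(J/J^{3k-1})$, the group $E_k$ is finitely generated. It is free because it lies in a $\Q$-vector space. By (IO), $H_3(N;\Z)$ embeds in $H_3(N;\Q)$, on which $\vol$ is injective by Lemma \ref{lem:injective} below.

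As $C_*(\pi)$ is exact in degree $3$, two $3$-chains of $\pi$ with the same boundary have the same volume. By \eqref{eq:boundaries}, the sum of the volumes along a sequence of flips from $G$ to $G'$ is therefore the volume of \emph{any} chain with boundary $S_{G'}-S_G$. In particular it depends only on $G$ and $G'$, so $\widehat M_k$ is a homomorphism on $\Pt$. It is equivariant, and hence descends to $\Pt/\Mcg[k]$. Formula \eqref{eq:formula} holds because $\Delta_W$ has image $[1,a,ab,abc]$.

Now let $f\in\Mcg[k]$, and consider $Z$ and $T_f$ in $C_*(\pi)$. The chain $S_G+Z$ is a cycle, so it equals $\partial D$ for some $D\in C_3(\pi)$. Then
$$
\partial\,(T_f+fD-D)=S_{f(G)}-S_G .
$$
Since $f$ acts trivially on $N$, the chains $fD$ and $D$ have the same volume. Therefore $\widehat M_k(G\to f(G))=\vol(T_f)=\vol(M_k(f))$.
\end{proof}

\begin{corollary}\label{cor:crossed}
For each triangulation $G$, the map $h_G(f):=\widehat M_k(G\to f(G))$ is a crossed homomorphism $\Mcg\to E_k$ extending $M_k$. Its class in $H^1(\Mcg;E_k)$ is the same for all $G$.
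\end{corollary}

\begin{proof}
The path $G\to f(G)\to ff'(G)$ gives $h_G(ff')=h_G(f)+f\,h_G(f')$. If $u:=\widehat M_k(G'\to G)$, then $h_{G'}(f)=h_G(f)+u-fu$.
\end{proof}

\subsection{Injectivity}\label{subsec:injectivity}

It remains to establish the following statement.

\begin{lemma}\label{lem:injective}
The map $\vol_{3k-1}:H_3(N;\Q)\to A_{3k-1}$ is injective.
\end{lemma}

\begin{proof}
The first two steps show that $\vol_m$ is injective for all large $m$. The third serves only to make $m$ explicit.

\smallskip
\emph{Step 1: a connecting homomorphism.} Let $X$ be a finite-dimensional $\Q N$-module and let $n\geq1$. We claim that the connecting homomorphism
$$
\beta:H_n(N;X)\longrightarrow H_{n-1}(N;X\otimes V_m)
$$
of the sequence $0\to X\otimes V_m\to X\otimes P_m\to X\to0$ is injective for large $m$.

By (H), $\Q$ has a resolution by finitely generated free $\Q N$-modules. Tensoring it with $X$ gives such a resolution $F$ of $X$. The rule $y\otimes x\mapsto x^{-1}y$, for $y\in F$ and $x\in N$, identifies $(F\otimes P_m)_N$ with $F/I^mF$. So the kernel of $\beta$ is the image of
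$$
H_n(F/I^mF)\longrightarrow H_n(F/IF).
$$
Let $y\in F_n$ be a cycle modulo $I^mF$. When $m$ is large, the Artin--Rees property (Lemma \ref{lem:AR}) gives
$$
\partial y\ \in\ I^mF_{n-1}\cap\partial F_n\ \subset\ \partial(IF_n).
$$
As $F$ is exact in degree $n$, we get $y\in IF_n+\partial F_{n+1}$. Thus $y$ is a boundary modulo $IF$, which proves the claim.

\smallskip
\emph{Step 2: three connecting homomorphisms.} Lifting $(x_0,\dots,x_n)\otimes v$ to $(x_0,\dots,x_n)\otimes v\otimes x_0$, we see that $\beta$ is induced by
$$
(x_0,\dots,x_n)\otimes v\longmapsto -\,(x_1,\dots,x_n)\otimes v\otimes(x_1-x_0).
$$
Apply Step 1 successively to $(n,X)=(3,\Q)$, $(2,V_{m_1})$ and $(1,V_{m_1}\otimes V_{m_2})$. This gives an injection of $H_3(N;\Q)$ into $(V_{m_1}\otimes V_{m_2}\otimes V_{m_3})_N$ for some $m_1,m_2,m_3$. For $m\geq\max m_i$, it factors through the map $\phi:H_3(N;\Q)\to(V_m^{\otimes3})_N$ induced by
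$$
(x_0,x_1,x_2,x_3)\longmapsto(x_1-x_0)\otimes(x_2-x_1)\otimes(x_3-x_2).
$$
Hence $\phi$ is injective.

Up to sign, $\phi$ is the cap product with $\theta\cup\theta\cup\theta$, where $\theta\in H^1(N;V_m)$ is the class of the cocycle $(x_0,x_1)\mapsto x_1-x_0$. The cup product is graded commutative \cite[\S V.3]{Brown} and $\theta$ has odd degree, so the values of $\phi$ are fixed by antisymmetrization of the three tensor factors. Antisymmetrization factors through the projection $(V_m^{\otimes3})_N\to A_m$. The composite of $\phi$ with this projection is therefore injective, and it equals $6\vol_m$.

\smallskip
\emph{Step 3: the bound on $m$.} Let $\delta$ be the endomorphism of $\pi$ that squares each element of some basis. It acts on $H$ by $2$. So it acts by $2^j$ on $L_j$ and on $I^j/I^{j+1}$, which are natural quotients of $H^{\otimes j}$ and $H^{\otimes j}\otimes\Q$. The spectral sequence of the central extension $L_j\to N_j\to N_{j-1}$ has
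$$
E^2_{p,q}=H_p(N_{j-1};\Q)\otimes\Lambda^qL_j .
$$
By induction on $j$, the space $H_n(N_j;\Q)$ is finite-dimensional, and the eigenvalues of $\delta$ on it have the form $2^w$ with $w\leq nj$. On $H_3(N;\Q)$ we thus have $w\leq3k$.

Choose $m\geq3k-1$ such that $\vol_m$ is injective. Then $\vol_m$ embeds the kernel of $\vol_{3k-1}$ into the kernel of $A_m\to A_{3k-1}$, compatibly with $\delta$. The latter kernel is a quotient of $(I^{3k-1}/I^m)\otimes V_m\otimes V_m$, where the eigenvalues of $\delta$ are $2^w$ with $w\geq3k+1$. So the kernel of $\vol_{3k-1}$ is zero.
\end{proof}

\subsection{Example and comparison}

For $k=1$ we have $N=H$, and $V_2=H\otimes\Q$ with the trivial action. Hence $E_1=\frac16\Lambda^3H$, and \eqref{eq:formula} becomes
$$
\widehat M_1(W)=\tfrac16\,a\wedge(a+b)\wedge(a+b+c)=\tfrac16\,a\wedge b\wedge c .
$$
Up to orientation conventions, this is one sixth of the Morita--Penner cocycle \cite{MP}, and it is the formula found for $k=1$ in \cite{Massuyeau}.

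\begin{remark}\label{rem:SW}
For $k\geq2$, we do not claim that $\widehat M_k$ equals the cocycle of \cite{Massuyeau}. That cocycle is defined using a theorem of \cite{SW}: for a finitely generated torsion-free nilpotent group $N$ with Malcev Lie algebra $\mathfrak m$, there is a functorial chain map $\SW:B_*(N)\to\Lambda^*\mathfrak m$ which is an isomorphism on rational homology. Granting this theorem, our proof applies to that cocycle too.

The corners at $\star$ are linearly ordered, starting from the initial end of $\zeta$. List the vertices of each triangle and quadrilateral in this order, and multiply by the sign of the permutation. The two polygons adjacent to an arc order its ends in the same way, so this lifts $S_G$ and $\Delta_W$ to $B_*(\pi)$ and preserves \eqref{eq:boundaries}. The proof of Theorem \ref{th:Morita} now runs in $B_*(\pi)$, with $\SW_3$ modulo boundaries in place of $\vol$.

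For finite generation, functoriality expresses $\SW_3(1,a,ab,abc)$ as a fixed rational combination of wedge products of iterated brackets of $\log a$, $\log b$ and $\log c$, as observed in \cite{Massuyeau}. The Lie algebra $\mathfrak m$ embeds in $P_{k+1}$, where every $k!\log a$ lies in the image of $\Z N$. This image is a subring with finitely generated additive group, so the values of $\SW_3$ generate a finitely generated group.
\end{remark}

\section{Volume extensions of Johnson homomorphisms}

We now pass from $M_k$ to $\tau_k$ by taking a quotient of $E_k$.

For $f\in\Mcg[k]$, the rule $x\mapsto f(x)x^{-1}$ induces a homomorphism $H\to L_{k+1}$. The intersection form turns it into the element $\tau_k(f)$ of the free abelian group $H\otimes L_{k+1}$. Morita \cite[Theorem 3.1]{Morita} proved that $\tau_k=d\circ M_k$, where
$$
d:H_3(N_k;\Z)\longrightarrow H\otimes L_{k+1}
$$
is, up to a sign fixed by the conventions, the differential $d^2_{3,0}$ in the spectral sequence of the extension $L_{k+1}\to N_{k+1}\to N_k$. By naturality, $d$ is $\Mcg$-equivariant. Let $E'_k$ be the quotient of $E_k/\vol(\Ker d)$ by its torsion subgroup.

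\begin{theorem}\label{th:Johnson}
The abelian group $E'_k$ is free of finite rank, and the composite
$$
\widehat\tau_k:\Pt/\Mcg[k]\xrightarrow{\ \widehat M_k\ }E_k\longrightarrow E'_k
$$
is a groupoid extension of $\tau_k:\Mcg[k]\to\Img(d)$.
\end{theorem}

\begin{proof}
The first assertion holds by construction. By Theorem \ref{th:Morita}, $\vol$ embeds $\Img(d)\simeq H_3(N_k;\Z)/\Ker d$ equivariantly into $E_k/\vol(\Ker d)$. As $\Img(d)$ is torsion-free, this induces an injection $\iota:\Img(d)\to E'_k$. For $f\in\Mcg[k]$, we get $\widehat\tau_k(G\to f(G))=\iota\,d\,M_k(f)=\iota\,\tau_k(f)$.
\end{proof}

Projecting the maps $h_G$ of Corollary \ref{cor:crossed} to $E'_k$ gives the counterpart of that corollary.

\begin{corollary}
Each triangulation determines a crossed homomorphism $\Mcg\to E'_k$ extending $\tau_k$. All of them have the same class in $H^1(\Mcg;E'_k)$.
\end{corollary}

\appendix

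\section{The Artin--Rees property}

The next lemma is classical \cite{NG,BD}. We include a proof, which uses only (H).

\begin{lemma}\label{lem:AR}
Let $N$ be a finitely generated nilpotent group and $I\subset\Q N$ the augmentation ideal. If $Y$ is a submodule of a finitely generated $\Q N$-module $X$, then $I^mX\cap Y\subset IY$ for all large $m$.
\end{lemma}

\begin{proof}
Choose a submodule $X'\subset X$ that is maximal subject to $X'\cap Y=IY$. It suffices to show that $I^mX\subset X'$ for some $m$. After dividing by $X'$, we may assume that $N$ acts trivially on $Y$ and that every nonzero submodule of $X$ meets $Y$ nontrivially. Under these assumptions we must show that a power of $I$ kills $X$.

We use induction on the length of a central series of $N$ with cyclic factors, the case $N=1$ being clear. Let $z$ generate the lowest term of the series, and consider the endomorphism $t:=z-1$ of the module $X$. By (H), there is an $n\geq1$ with $\Ker t^n=\Ker t^{2n}$, so $t^nX\cap\Ker t^n=0$. Since $Y\subset\Ker t$, the submodule $t^nX$ meets $Y$ trivially, and hence $t^nX=0$.

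The $\Q[N/\langle z\rangle]$-module $\Ker t$ is finitely generated, contains $Y$, and satisfies the same assumptions as $X$. By induction it is killed by some $I^l$. As $t^j$ embeds $\Ker t^{j+1}/\Ker t^j$ into $\Ker t$ for each $j$, we conclude that $I^{ln}X=0$.
\end{proof}

\end{document}
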